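\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\UC}{\overline{\mathcal C}}
\newcommand{\LL}{\mathcal L}
\newcommand{\LH}{\widehat{\mathcal L}}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\x}{\mathbf x}

\begin{document}

\title{Triple Flags and Upper Cluster Algebras by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60; Secondary 13A50, 16G20}
\keywords{Semi-invariant Ring, Triple Flag, Upper Cluster Algebra, Hive Quiver}

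\begin{abstract}
We give a short proof of Fei's theorem that the semi-invariant ring of the
complete triple flag of length $n$ equals the upper cluster algebra of the ice
hive quiver, with coefficient variables not inverted. On a slice of the
representation space, the initial cluster is a triangular system in the
coordinates, and we prove the theorem by solving this system. The only result
quoted from cluster theory is the theorem of Berenstein, Fomin and Zelevinsky
on upper bounds.
\end{abstract}

\maketitle

\section*{Introduction}

Many rings of classical invariant theory are cluster algebras \cite{FZ} or upper
cluster algebras \cite{BFZ}. Once a seed has been found, it is often easy to see
that its upper cluster algebra consists of invariants. It is harder to show that
every invariant is obtained, especially when no generators of the ring are known.

A basic case is the triple flag quiver $T_n$ with the dimension vector $\beta_n$
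shown below.
\[
\xymatrix@R=1ex{
1\ar[r] & 2 \ar[r] & \cdots \ar[r] & {n-1} \ar[dr] \\
1\ar[r] & 2 \ar[r] & \cdots \ar[r] & {n-1} \ar[r] & n \\
1\ar[r] & 2 \ar[r] & \cdots \ar[r] & {n-1} \ar[ur]
}
\]
The weight spaces of its semi-invariant ring $\SI_{\beta_n}(T_n)$ have the
Littlewood-Richardson coefficients as their dimensions \cite{DW}. Let $\Delta_n$
be the ice hive quiver of Section \ref{S:hive}, and let $\Sn$ be the family of
determinants \eqref{eq:s}. Both go back to Fock and Goncharov \cite{FG}. We
reprove the main theorem of Fei's paper \cite{F1}.

\begin{maintheorem}[Theorem \ref{T:main}]
For every $n\geq 2$, the pair $(\Delta_n,\Sn)$ is a seed, and
$\SI_{\beta_n}(T_n)=\UC(\Delta_n,\Sn)$.
\end{maintheorem}

\noindent As in \cite{F1}, the coefficient variables are not inverted.

The original proof counts dimensions. Quivers with potentials supply linearly
independent elements of the upper cluster algebra, and these are matched with
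Littlewood-Richardson triangles. That method also shows that the generic
characters form a basis, a further statement which we neither use nor reprove.
Magee \cite{M} studied triples of flags through theta functions. Fei \cite{F2}
extended the theorem to simply laced groups, using quivers with potentials, the
cluster structure of a maximal unipotent subgroup, and a mutation sequence
realizing the cyclic shift. The simplest earlier approach known to us is that of
Francone \cite{Fr}, which covers all simply connected semisimple groups. It
takes the cluster structures on unipotent groups from \cite{GLS,GY}, lifts them
by monomials, and compares valuations along the boundary by means of generalized
minors.

Our proof needs no count, no mutation sequence, and no previously known cluster
structure. We put a general representation in a normal form with one free entry
$y_v$ for each vertex $v$ of $\Delta_n$. Every semi-invariant is a polynomial in
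these entries. In a suitable order, the initial variables take the form
\[
s_v=\pm s_{v^-}\,y_v+(\text{a polynomial in earlier entries}),
\]
so one can solve for the entries in turn. The point is that a mutable variable
$s_u$ occurs as the pivot $s_{v^-}$ exactly once. At that step the adjacent
variable $s_u'$ can be used instead of $s_v$, and its pivot is a monomial in the
other initial variables. Hence we never have to divide by $s_u$. The coefficient
variables on one side of the hive are never pivots, and the other two sides
follow by permuting the arms. The same ordering gives the algebraic independence
of $\Sn$ and the full rank of the exchange matrix.

Several ingredients come from earlier work. Identifying a ring with an upper
bound is the method of \cite{BFZ}. Gekhtman, Shapiro and Vainshtein apply it by
showing that matrix entries are Laurent polynomials in suitable clusters; see
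for example \cite{GSV}. Normalizing two of the flags and using the cyclic
symmetry both occur in \cite{F2}, and a normal form on two arms is already in
\cite{F1}. Fan and Fei \cite{FF} use a slice given by Gaussian elimination for a
related ring. The exchange relations are those of \cite{F1}, and the easy
inclusion is a form of the argument of Fomin and Pylyavskyy \cite{FP}. Our
contribution is the elimination in Proposition \ref{P:elim}, which replaces the
hard part of the earlier proofs.

Section \ref{S:Tn} gives the normal form. Section \ref{S:UCA} recalls upper
cluster algebras, and Section \ref{S:hive} describes the hive quiver and the
order on its vertices. The theorem is proved in Section \ref{S:CS}.

\subsection*{Notations and Conventions}
We fix $n\geq 2$ and an algebraically closed field $\kk$ of characteristic zero.
Matrices act on row vectors from the right, and $e_1,\dots,e_n$ is the standard
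basis of $\kk^n$. A list of vectors or blocks inside $\det$ is the list of rows
of a matrix, from top to bottom. Angle brackets denote linear span.

\section{The Triple Flag Quivers}\label{S:Tn}

\subsection{The Initial Semi-invariants}
A point of $X:=\Rep_{\beta_n}(T_n)$ consists of matrices $A_r,B_r,C_r$ of size
$r\times(r+1)$ for $1\leq r\leq n-1$. The group $G:=\SL_{\beta_n}$ has one
special linear factor for each vertex of $T_n$, and acts by
$A_r\mapsto g_rA_rg_{r+1}^{-1}$ on the first arm and likewise on the others. We
put
\[
R:=\SI_{\beta_n}(T_n)=\kk[X]^G .
\]
Let $\delta_n$ be the set of integer triples $(i,j,k)$ with $i+j+k=n$ and
$0\leq i,j,k\leq n-1$. For $v=(i,j,k)\in\delta_n$, define
\begin{equation}\label{eq:s}
s_v=s_{i,j,k}:=\det\big(A_i\cdots A_{n-1},\ B_j\cdots B_{n-1},\
C_k\cdots C_{n-1}\big)\in R,
\end{equation}
where a block is omitted if its index is zero. This is the Schofield
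semi-invariant $s(f_{i,j})$ of \cite{F1}. We write $\Sn=\{s_v\}_{v\in\delta_n}$.

Call a representation \emph{standard} if $A_r=B_r=C_r=(I_r\ 0)$ for all
$r\leq n-2$. It is then given by the rows $a_r,b_r,c_r\in\kk^n$
$(1\leq r\leq n-1)$ of $A_{n-1},B_{n-1},C_{n-1}$, which are arbitrary, and
\begin{equation}\label{eq:std}
s_{i,j,k}=\det(a_1,\dots,a_i,\,b_1,\dots,b_j,\,c_1,\dots,c_k).
\end{equation}

\subsection{A Normal Form}
Let $Y\subset X$ be the affine space of standard representations of the form
\begin{equation}\label{eq:Y}
a_i=y_{i,n-i,0}\,e_i,\qquad b_j=e_{n+1-j},\qquad
c_k=\sum_{i=0}^{n-k}y_{i,n-i-k,k}\,e_{i+k}.
\end{equation}
Thus $\kk[Y]$ is the polynomial ring in the variables $y_v$, $v\in\delta_n$. Let
$X^\circ\subseteq X$ be the open set where $A_r,B_r,C_r$ have rank $r$ for all
$r\leq n-2$.

\begin{lemma}\label{L:normal}
Every orbit in $X^\circ$ contains a standard representation. If no $s_v$
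vanishes on the orbit, then it meets $Y$. In particular, the restriction
$R\to\kk[Y]$ is injective.
\end{lemma}

\begin{proof}
Moving along each arm, we extend the image of the basis at one vertex to a basis
of determinant one at the next. This makes the representation standard.

We may then add to any row $a_r$, $b_r$ or $c_r$ a combination of the earlier
rows of the same arm, without changing the orbit. Indeed, if $g$ is lower
unitriangular of size $n-1$, then its upper left $r\times r$ blocks $g_r$ satisfy
$g_r(I_r\ 0)=(I_r\ 0)g_{r+1}$.

Suppose that no $s_v$ vanishes. Put $F_i=\langle a_1,\dots,a_i\rangle$ for $i<n$,
and $F_n=\kk^n$. By \eqref{eq:std} we have
$\kk^n=F_{n+1-j}\oplus\langle b_1,\dots,b_{j-1}\rangle$ for $1\leq j\leq n$. So
we can arrange that $b_j\in F_{n+1-j}$ for $j<n$, and choose $b_n\in F_1$ with
$\det(b_n,\dots,b_1)=1$. Acting by $\SL_n$ at the central vertex, we get
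$b_j=e_{n+1-j}$, and hence $F_i=\langle e_1,\dots,e_i\rangle$. Row operations now
give $a_i\in\langle e_i\rangle$. Finally, the leading principal minors of
$C_{n-1}$ are $\pm s_{0,n-k,k}\neq0$, so Gaussian elimination gives
$c_k\in\langle e_k,\dots,e_n\rangle$.

Each $s_v$ is a nonzero polynomial by \eqref{eq:std}. So $GY$ is dense in $X$,
which proves the last claim.
\end{proof}

\begin{lemma}\label{L:irr}
The $s_v$ are irreducible in $\kk[X]$, and no two are proportional.
\end{lemma}

\begin{proof}
Since $G$ is connected and has no nontrivial characters, every factor of $s_v$
lies in $R$. On standard representations, $s_v$ is the determinant of a generic
matrix, which is irreducible. So in any factorization of $s_v$ into two factors,
one is constant on standard representations, and hence constant by Lemma
\ref{L:normal}. For different $v$, the determinants \eqref{eq:std} involve
different sets of rows.
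\end{proof}

\section{Upper Cluster Algebras}\label{S:UCA}

\subsection{Seeds}
An \emph{ice quiver} $\Delta$ is a finite quiver without loops or oriented
2-cycles, whose vertices are divided into \emph{mutable} and \emph{frozen} ones.
Its matrix $B(\Delta)$ has a row for each mutable $u$, a column for each vertex
$v$, and entries $\#(u\to v)-\#(v\to u)$. A \emph{seed} $(\Delta,\x)$ attaches to
the vertices algebraically independent elements $x_v$ of a field over $\kk$.
Those at frozen vertices are the \emph{coefficient variables}. Mutation at a
mutable vertex $u$ changes $\Delta$ by the usual quiver mutation \cite{FZ}, and
replaces $x_u$ by
\[
x_u'=P_u/x_u,\qquad\text{where}\quad P_u=\prod_{v\to u}x_v+\prod_{u\to w}x_w .
\]
We write $\x_u$ for the resulting family of variables, and $\sim$ for mutation
equivalence. Put
\[
\LL_\x=\kk[x_u^{\pm1},\,x_f\mid u\text{ mutable},\ f\text{ frozen}],\qquad
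\LH_\x=\kk[x_v^{\pm1}\mid v\text{ any vertex}].
\]
Following \cite{F1}, the \emph{upper cluster algebra} is
\[
\UC(\Delta,\x)=\bigcap_{(\Delta',\x')\sim(\Delta,\x)}\LL_{\x'} .
\]

\subsection{Upper Bounds}
We quote the following theorem in its original form, with all variables inverted.

\begin{theorem}[{\cite[Corollary 1.9]{BFZ}}]\label{T:BFZ}
Suppose that the rows of $B(\Delta)$ are linearly independent. If $z$ lies in
$\LH_\x$ and in $\LH_{\x_u}$ for every mutable $u$, then $z\in\LH_{\x'}$ for
every seed $(\Delta',\x')\sim(\Delta,\x)$.
\end{theorem}

\noindent It is stated there over $\mathbb Z$. It holds over $\kk$ because flat
extension of scalars commutes with finite intersections.

For any vertex $u$ of a seed, let $\Lambda_u=\kk[x_v^{\pm1}\mid v\neq u]$. The
next lemma is known; compare \cite[Lemma 4.1]{BFZ} for (1), and
\cite[Section 2.3]{Fr} or \cite[Lemma 1.1]{FW} for (2).

\begin{lemma}\label{L:adjacent}
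Let $u$ be mutable and $z\in\LH_\x\cap\LH_{\x_u}$. Then
\begin{enumerate}
\item $z\in\Lambda_u[x_u,x_u']$;
\item if $z\in\LL_\x$, then $z\in\LL_{\x_u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $z_m\in\Lambda_u$ such that
\[
z=\sum_{m\in\mathbb Z} z_m\,x_u^m=\sum_{m\in\mathbb Z}(z_mP_u^m)\,(x_u')^{-m}.
\]
Since $z\in\LH_{\x_u}$, each $z_mP_u^m$ lies in $\Lambda_u$. Taking the terms
with $m\geq0$ in the first form and the others in the second gives (1). The two
monomials of $P_u$ share no variable, so no coefficient variable divides $P_u$.
Hence each coefficient variable has the same lowest exponent in $z_m$ as in
$z_mP_u^m$. This gives (2).
\end{proof}

\section{The Hive Quivers}\label{S:hive}

The \emph{ice hive quiver} $\Delta_n$ has vertex set $\delta_n$. A vertex
$(i,j,k)$ is mutable if $i,j,k\geq1$, and frozen otherwise; it is called $(i,j)$
in \cite{F1}. There is an arrow $v\to w$ whenever $v,w$ are not both frozen and
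$w-v$ is one of
\[
(1,0,-1),\qquad(-1,1,0),\qquad(0,-1,1).
\]
So a mutable vertex $u=(i,j,k)$ has six neighbors, and its exchange polynomial,
evaluated at $\Sn$, is
\begin{equation}\label{eq:P}
P_u=s_{i+1,j,k-1}\,s_{i-1,j+1,k}\,s_{i,j-1,k+1}
   +s_{i+1,j-1,k}\,s_{i,j+1,k-1}\,s_{i-1,j,k+1}.
\end{equation}

We order $\delta_n$ lexicographically by the pair $(k,i)$. In \eqref{eq:Y}, this
amounts to reading the free entries of $A_{n-1}$ and then of $C_{n-1}$ row by
row. For a mutable vertex $u=(i,j,k)$, put $u^+=(i,j-1,k+1)$.

\begin{lemma}\label{L:last}
The vertex $u^+$ comes after $u$ and after the other five neighbors of $u$. The
rows of $B(\Delta_n)$ are linearly independent.
\end{lemma}

\begin{proof}
The first claim can be read from \eqref{eq:P}. So the last nonzero entry of row
$u$ is in column $u^+$, and these columns are distinct.
\end{proof}

\section{Cluster Structure in $\SI_{\beta_n}(T_n)$}\label{S:CS}

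By Lemma \ref{L:normal}, we may identify $R$ with a subring of $\kk[Y]$. Let
$\kk[Y]_{<v}$ be the subring of $\kk[Y]$ generated by the $y_w$ with $w<v$.

\subsection{Algebraic Independence}
For $v=(i,j,k)\in\delta_n$, put
\[
v^-=\begin{cases}(i,j+1,k-1)&\text{if }k\geq1,\\
(i-1,j+1,0)&\text{if }k=0.\end{cases}
\]
Then $v^-$ is either a vertex preceding $v$ or the corner $(0,n,0)$. We set
$s_{0,n,0}=1$.

\begin{lemma}\label{L:tri}
For every $v\in\delta_n$, there is some $r_v\in\kk[Y]_{<v}$ such that
\begin{equation}\label{eq:tri}
s_v=\pm s_{v^-}\,y_v+r_v .
\end{equation}
\end{lemma}

\begin{proof}
Let $D_v$ be the square matrix formed by the first $i+k$ columns of the rows
$a_1,\dots,a_i,c_1,\dots,c_k$ of \eqref{eq:Y}. Expanding \eqref{eq:std} along the
rows $b_1,\dots,b_j$ gives $s_v=\pm\det D_v$. The lower right entry of $D_v$ is
$y_v$, and all its other entries lie in $\kk[Y]_{<v}$. Deleting its last row and
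column leaves $D_{v^-}$, which is empty if $v^-=(0,n,0)$.
\end{proof}

\begin{corollary}\label{C:ind}
The elements of $\Sn$ are algebraically independent.
\end{corollary}

\begin{proof}
By \eqref{eq:tri}, all $s_w$ with $w<v$ lie in $\kk[Y]_{<v}$. Since
$s_{v^-}\neq0$, the element $s_v$ has degree one in $y_v$, so it is
transcendental over this ring.
\end{proof}

From now on, $\Lambda_u=\kk[s_v^{\pm1}\mid v\in\delta_n,\ v\neq u]$ and
$s_u'=P_u/s_u$ refer to the seed $(\Delta_n,\Sn)$.

\subsection{Initial Exchanges}

\begin{lemma}\label{L:exchange}
For every mutable vertex $u=(i,j,k)$, we have $s_u'\in R$.
\end{lemma}

\begin{proof}
We must show that $s_u$ divides $P_u$ in $\kk[X]$. By Lemma \ref{L:irr} and the
Nullstellensatz, it suffices that $P_u$ vanish on the irreducible hypersurface
$s_u=0$. This hypersurface meets $X^\circ$, by \eqref{eq:std}. So by Lemma
\ref{L:normal} we need only consider a standard representation with $s_u=0$.

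Abbreviate $a_i,a_{i+1},b_j,b_{j+1},c_k,c_{k+1}$ to $a,a',b,b',c,c'$. For
$\xi,\eta,\zeta\in\kk^n$, put
\[
[\xi\,\eta\,\zeta]=\det(a_1,\dots,a_{i-1},\,b_1,\dots,b_{j-1},\,
c_1,\dots,c_{k-1},\,\xi,\eta,\zeta),
\]
and consider the matrix
\[
N=\begin{pmatrix}
[aa'a]&[aa'b]&[aa'c]\\
[bb'a]&[bb'b]&[bb'c]\\
[cc'a]&[cc'b]&[cc'c]
\end{pmatrix}.
\]
Its diagonal is zero, so
\[
\det N=[aa'b]\,[bb'c]\,[acc']+[aa'c]\,[abb']\,[bcc'].
\]
A bracket in this formula with $p,q,r$ letters from the first, second and third
arm equals $(-1)^{p(j+k-2)+q(k-1)}s_{i-1+p,\,j-1+q,\,k-1+r}$. In each of the two
products, both the $p$'s and the $q$'s add up to $3$. The two products therefore
carry the same sign, and $\det N=\pm P_u$ by \eqref{eq:P}.

Now $[abc]=\pm s_u=0$. If the $n-3$ fixed rows in the bracket are dependent, then
$N=0$. Otherwise a nontrivial combination of $a,b,c$ lies in their span, and the
same combination of the columns of $N$ is zero. In both cases $P_u=0$.
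\end{proof}

\subsection{Main Theorem}

\begin{proposition}\label{P:elim}
We have $R\subseteq\Lambda_u[s_u]$ if $u$ is frozen, and
$R\subseteq\Lambda_u[s_u,s_u']$ if $u$ is mutable.
\end{proposition}

\begin{proof}
A permutation of the arms induces an automorphism of $R$, which permutes the
three indices of the $s_{i,j,k}$ up to sign. So if $u$ is frozen, we may assume
that its second coordinate is zero.

Let $S$ be the ring that is claimed to contain $R$. Since $R\subseteq\kk[Y]$, it
suffices to show that every $y_v$ lies in $S$. We use induction on $v$, and so
assume that $\kk[Y]_{<v}\subseteq S$. If $v^-\neq u$, then $s_{v^-}$ is a unit of
$S$, and \eqref{eq:tri} gives $y_v\in S$. This settles the frozen case, because
the second coordinate of $v^-$ is never zero.

It remains to treat the case that $u$ is mutable and $v^-=u$, that is, $v=u^+$.
By \eqref{eq:P} we have $P_u=m_1s_v+m_2$, where $m_1$ and $m_2$ are monomials in
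the variables at the other five neighbors of $u$. Substituting \eqref{eq:tri} and
dividing by $s_u$, we obtain
\begin{equation}\label{eq:key}
s_u'=\pm m_1\,y_v+h,\qquad\text{where}\quad h=\frac{m_1r_v+m_2}{s_u}.
\end{equation}
By Lemma \ref{L:exchange}, $h=s_u'\mp m_1y_v$ is a polynomial on $Y$. By Lemmas
\ref{L:last} and \ref{L:tri}, its numerator and denominator in \eqref{eq:key} lie
in $\kk[Y]_{<v}$. Hence $h\in\kk[Y]_{<v}\subseteq S$. Since $s_u'\in S$ and $m_1$
is a unit of $S$, we conclude that $y_v\in S$.
\end{proof}

\begin{example}
Let $n=3$ and $u=(1,1,1)$, so that $u^+=(1,0,2)$. On $Y$ we have
\[
s_{111}=-y_{120}\,y_{111},\qquad
s_{102}=-s_{111}\,y_{102}-y_{120}\,y_{201}\,y_{012}.
\]
Recovering $y_{102}$ from $s_{102}$ requires division by $s_{111}$. The identity
$s_{111}'=-s_{210}\,s_{021}\,y_{102}$, which is \eqref{eq:key}, avoids this.
\end{example}

\begin{theorem}\label{T:main}
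The pair $(\Delta_n,\Sn)$ is a seed, and
$\SI_{\beta_n}(T_n)=\UC(\Delta_n,\Sn)$.
\end{theorem}

\begin{proof}
The pair is a seed by Corollary \ref{C:ind}. Write $\x=\Sn$.

Let $z\in R$. Proposition \ref{P:elim}, applied to all frozen vertices, gives
$z\in\LL_\x$. For mutable $u$ it gives
$z\in\Lambda_u[s_u,s_u']\subseteq\LH_{\x_u}$. By Lemma \ref{L:last} and Theorem
\ref{T:BFZ}, $z$ lies in $\LH_{\x'}$ for every seed
$(\Delta',\x')\sim(\Delta_n,\x)$. Applying Lemma \ref{L:adjacent}(2) along a
sequence of mutations from $\x$ to $\x'$, we get $z\in\LL_{\x'}$. Thus
$z\in\UC(\Delta_n,\Sn)$.

Conversely, let $z\in\UC(\Delta_n,\Sn)$. It is a $G$-invariant rational function
on $X$. Let $d\in\kk[X]$ be its denominator in lowest terms. Since $z\in\LL_\x$,
Lemma \ref{L:irr} shows that, up to a scalar, $d$ is a monomial in the mutable
variables $s_u$. For each mutable $u$, Lemma \ref{L:adjacent}(1) gives
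$z\in\Lambda_u[s_u,s_u']$, and $s_u'$ is a polynomial by Lemma \ref{L:exchange}.
So $d$ divides a monomial in the $s_v$ with $v\neq u$, and therefore
$s_u\nmid d$. Hence $d$ is constant and $z\in R$.
\end{proof}

\end{document}
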